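\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\qed}{\hfill$\blacktriangleright$\medskip}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{X^{(r)}}
\newcommand{\Op}{{\cal O}{\it p}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\mn}{\medskip\noindent}
\newtheorem{stmt}{}[subsection]

\title{\bf Holonomic approximation by staircase functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In 2001 Y.~Eliashberg and N.~Mishachev \cite{EM} isolated the geometric
core of Gromov's $h$-principle for open manifolds \cite{G1} in one
statement, the Holonomic Approximation Theorem. Their proof (see also the
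book \cite{CEM} and the survey \cite{AG2}) runs through the simplices of a
polyhedron, and over each simplex makes a section holonomic in one
direction after another. P.~Massot and M.~Theilli\`ere \cite{MT} later
derived the case of $1$-jets from convex integration. This paper gives a
simpler proof, valid for jets of any order and covering the relative and
parametric versions. Up to a small error, a section of the jet bundle is a
sum of holonomic sections multiplied by coordinate functions. We round
these functions to staircases whose jumps lie on small disjoint flat discs,
and push the polyhedron off the discs. No triangulation is used, and the
only estimate needed is the size of the rounding error. The polyhedron may
be replaced by any closed nowhere dense set.
\end{abstract}

\section{Holonomic approximation}

\subsection{Jets and staircases}

Manifolds are smooth, second countable and without boundary. Fix a smooth
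fibration $p:X\to V$ with $\dim V=n\ge1$, and Riemannian metrics on $V$ and
on the space $\X$ of $r$-jets of sections. Sections of $\X$, and families
of them, need only be continuous. A section over an open set is
{\it holonomic} if it is the $r$-jet $J^r_f$ of a smooth section $f$ of
$X$. As usual, $\Op A$ stands for some open neighborhood of $A$.

A diffeotopy $h^t:V\to V$, $t\in[0,1]$, $h^0=\Id$, is
{\it $\delta$-small} if $\dist(h^t(x),x)<\delta$ for all $x$ and $t$. By a
{\it chart} we mean a relatively compact open subset of $V$ together with a
diffeomorphism of it onto $\R^n$.

\mn
For $X=V\times\R^q$ the jet space $J^r(V,\R^q)$ is a vector bundle over
$V$, so its sections can be added and multiplied by functions. The product
$uJ^r_g$ of a function $u$ and a holonomic section is rarely holonomic, but
it equals $J^r_{ug}$ wherever $u$ is locally constant. For positive
integers $l$ and $N$ consider the {\it staircases}
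$$s_i(a)=\frac1N\Big\lfloor Na+\frac il\Big\rfloor,
\qquad a\in\R,\quad i=1,\dots,l.$$
We have $|s_i(a)-a|\le 1/N$, and $s_i$ is locally constant outside the
discrete set $T_i=\{a\mid Na+i/l\in\Z\}$. The shifts $i/l$ make the sets
$T_1,\dots,T_l$ {\it pairwise disjoint}.

\begin{stmt}\label{round}
Let $u$ be a smooth function, and $g=g_1+\dots+g_l$ a sum of smooth maps to
$\R^q$. Outside the closed set $\bigcup_i\big(\supp g_i\cap
u^{-1}(T_i)\big)$ the map $f=\sum_i s_i(u)\,g_i$ is smooth, and for any
norm on the jet bundle it satisfies
$$|J^r_f-uJ^r_g|\le\frac1N\sum_i|J^r_{g_i}|.$$
\end{stmt}
Near a point outside this set, for each $i$ either $g_i$ vanishes or
$s_i(u)$ is constant. Hence $J^r_f-uJ^r_g=\sum_i(s_i(u)-u)J^r_{g_i}$ there.
\qed

\subsection{The approximation theorem}\label{ss:thm}

{\bf Question:} {\it Near each point a section of the jet bundle is close
to the jet of a Taylor polynomial. Why not glue these polynomials by a
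partition of unity?}

\mn
The derivatives of the partition of unity ruin the approximation. Locally
constant coefficients would do no harm, but they have jumps. We will place
the jumps so that a thin set can go around them.

\begin{stmt}\label{HAT}
{\bf (Holonomic Approximation Theorem)}
Let $A\subset V$ be closed and nowhere dense, $B\subset A$ closed (possibly
empty), and $W\supset A$ open. Let $F:W\to\X$ be a section which is
holonomic over $\Op B$. For any $\delta,\e>0$ one can find a $\delta$-small
diffeotopy $h^t:V\to V$ with $h^t(A)\subset W$, and a holonomic section
$\wt F$ over a neighborhood $U\subset W$ of $h^1(A)$, such that
\begin{itemize}
\item $\dist(\wt F,F)<\e$ on $U$;
\item $h^t=\Id$ and $\wt F=F$ on $\Op B$.
\end{itemize}
\end{stmt}

\noindent
A polyhedron of positive codimension, compact or not, is closed and nowhere
dense. Thus \ref{HAT} contains Theorem 1.2.1 of \cite{EM} and its relative
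version. The next statement contains Theorem 1.2.2 of \cite{EM}.

\begin{stmt}\label{PHAT}
{\bf (Parametric version)}
With $A,B,W$ as above, let $F_z:W\to\X$, $z\in I^m$, be a family of
sections. Assume that all of them are holonomic over one neighborhood of
$B$, and that $F_z$ is holonomic over $W$ for $z\in\Op\partial I^m$. Then
the conclusion of \ref{HAT} holds for every $F_z$, with a smooth family of
diffeotopies $h^t_z$ and a continuous family of holonomic sections
$\wt F_z$. Moreover, $h^t_z=\Id$ and $\wt F_z=F_z$ for
$z\in\Op\partial I^m$.
\end{stmt}

\paragraph{Reduction to vector functions.}
Take an embedding $e:X\to\R^q$ and identify $X$ with its image under
$(p,e):X\to V\times\R^q$. The normal spaces to the fibers of $X$, taken
inside the fibers $x\times\R^q$, form a complement to $TX$. They define a
tubular neighborhood $Y\supset X$ with a retraction $\pi:Y\to X$ which
commutes with the projections to $V$. Composition with $\pi$ is a
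continuous retraction $\pi_*$ of the open set $Y^{(r)}\subset J^r(V,\R^q)$
onto $\X$, and it takes holonomic sections to holonomic ones. Multiplying
any norm on the bundle $J^r(W,\R^q)$ by a sufficiently large continuous
function on $W$, we arrange that for every jet $\xi$ over a point $x\in W$
\begin{equation}\label{norm}
|\xi-F(x)|<1\quad\Longrightarrow\quad
\xi\in Y^{(r)}\ \hbox{ and }\ \dist(\pi_*\xi,F(x))<\e.
\end{equation}
Using a cut-off function, choose a smooth map $f^0:W\to\R^q$ with
$J^r_{f^0}=F$ on $\Op B$, and put $G=F-J^r_{f^0}$. If $|J^r_f-G|<1$ on $U$
and $f=0$ on $\Op B$, then $\wt F=\pi_*J^r_{f^0+f}$ has the properties
listed in \ref{HAT}. It is therefore enough to prove Theorem \ref{lin}
below.

\subsection{Holonomic approximation of vector functions}\label{ss:lin}

Throughout this section $A,B,W$ are as in \ref{HAT}, and the bundle
$J^r(W,\R^q)$ carries an arbitrary continuous norm.

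\begin{stmt}\label{lin}
{\bf (Approximation of vector functions)}
Let $G:W\to J^r(W,\R^q)$ be a section which vanishes on $\Op B$. For any
$\delta>0$ one can find a $\delta$-small diffeotopy $h^t$ with
$h^t(A)\subset W$, and a smooth map $f:U\to\R^q$ on a neighborhood
$U\subset W$ of $h^1(A)$, such that
\begin{itemize}
\item $|J^r_f-G|<1$ on $U$;
\item $h^t=\Id$ and $f=0$ on $\Op B$.
\end{itemize}
\end{stmt}

\noindent
We use two lemmas. The first splits $G$ into simple terms, and the second
treats one such term.

\begin{stmt}\label{dec}
{\bf (Decomposition lemma)}
There is a finite or infinite sequence of charts $W_1,W_2,\ldots\subset W$,
locally finite in $V$ and disjoint from a neighborhood of $B$, and there
are smooth maps $g_j:V\to\R^q$ with compact support in $W_j$, such that
\begin{equation}\label{sum}
\Big|G-\sum_j u_jJ^r_{g_j}\Big|<\frac12
\end{equation}
on $A$. Here $u_j$ is the first coordinate function of the chart $W_j$.
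\end{stmt}

\begin{stmt}\label{stair}
{\bf (Staircase lemma)}
Let $u$ be the first coordinate function of a chart $Q\subset W$, and
$g:V\to\R^q$ a smooth map with compact support in $Q$. For any closed
nowhere dense set $A'\subset V$ and any $\delta,\e>0$ one can find a
compact set $\Sigma\subset Q$, a smooth map $f:V\setminus\Sigma\to\R^q$
which vanishes outside $Q$, and a $\delta$-small diffeotopy $h^t$ with
compact support in $Q$, such that
\begin{itemize}
\item $|J^r_f-uJ^r_g|<\e$ on $W\setminus\Sigma$;
\item $h^1(A')\cap\Sigma=\varnothing$.
\end{itemize}
\end{stmt}

\proof{ of the Decomposition lemma}
Let $G$ vanish on an open set $O\supset B$, and let $O'$ be a neighborhood
of $B$ whose closure lies in $O$. For $y\in A\setminus O$ let $P_y$ be the
polynomial map of degree $\le r$, in some coordinates near $y$, whose
$r$-jet at $y$ is $G(y)$. Then $|G-J^r_{P_y}|<1/2$ on a neighborhood
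$U_y\subset W\setminus O'$ of $y$.

Cover the closed set $A\setminus O$ by a locally finite family of charts
$Q_\nu$, each contained in some $U_y$, and write $P_\nu$ for the
corresponding polynomial. Choose smooth functions $\rho_\nu\ge0$ with
compact support in $Q_\nu$ such that $\sum\rho_\nu\le1$, with equality on
$A\setminus O$. Since $G=0$ on $O$, we have $G=\sum\rho_\nu G$ on all of
$A$. Hence on $A$
\begin{equation}\label{taylor}
\Big|G-\sum_\nu\rho_\nu J^r_{P_\nu}\Big|
\le\sum_\nu\rho_\nu\,|G-J^r_{P_\nu}|<\frac12 .
\end{equation}
Multiplying $P_\nu$ by a cut-off function equal to $1$ near
$\supp\rho_\nu$, we give it compact support in $Q_\nu$ without changing the
sum. Finally, let $x_1,\dots,x_n$ be the coordinates of $Q_\nu$ and take
$C>\max|\partial\rho_\nu/\partial x_1|$. Both
$$(Cx_1+\rho_\nu,\,x_2,\dots,x_n)\quad\hbox{and}\quad
(-Cx_1,\,x_2,\dots,x_n)$$
are diffeomorphisms $Q_\nu\to\R^n$, and their first coordinates add up to
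$\rho_\nu$. So each term $\rho_\nu J^r_{P_\nu}$ is a sum of two terms of
the required form.
\qed

\proof{ of the Staircase lemma}
Identify $Q$ with $\R^n$. Cover $\supp g$ by the interiors of closed
Euclidean balls $D_1,\dots,D_l$, each of diameter $<\delta$ in the metric
of $V$. By a partition of unity write $g=g_1+\dots+g_l$ with
$\supp g_i\subset D_i$. Put
$$f=\sum_i s_i(u)\,g_i,\qquad
\Sigma=\bigcup_i\big(D_i\cap u^{-1}(T_i)\big).$$
The maps $g_i$ do not depend on $N$, so by \ref{round} the required
inequality holds for large $N$. Fix such an $N$.

The set $\Sigma$ consists of finitely many compact convex {\it slits}
$D_i\cap\{u=a\}$, $a\in T_i$. As the sets $T_i$ are disjoint, different
slits lie in different parallel hyperplanes. Hence the slits $S$ have
pairwise disjoint open convex neighborhoods $U_S$ of diameter $<\delta$.

For each slit pick a point $c\in U_S\setminus A'$. Take a vector field with
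compact support in $U_S$ which equals $x-c$ on the convex hull of
$S\cup\{c\}$. Its flow for the time $-\lambda<0$ acts on $S$ as the
homothety with center $c$ and ratio $e^{-\lambda}$. Since $A'$ is closed
and $c\notin A'$, the image of $S$ misses $A'$ for large $\lambda$. In
other words, the flow for the time $\lambda$ moves $A'$ off $S$. These flows
have disjoint supports of diameter $<\delta$, and together they give $h^t$.
\qed

\proof{ of Theorem \ref{lin}}
Adding a complete Riemannian metric to the given one, we may assume that
$V$ is complete. Apply \ref{dec}. Inequality (\ref{sum}) holds on an open
set $W'$ with $A\subset W'\subset W$. Put $A_0=A$ and
$\Sigma_0=V\setminus W'$.

Suppose that $A_{j-1}$ is closed, nowhere dense and disjoint from the
closed set $\Sigma_0\cup\dots\cup\Sigma_{j-1}$. Choose a positive
$\delta_j<2^{-j}\delta$ smaller than the distance from this set to the
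compact set $A_{j-1}\cap\overline{W}_j$. Apply \ref{stair} to $u_j$, $g_j$
and $A_{j-1}$, with the constants $\delta_j$ and $2^{-j-1}$. We get
$\Sigma_j$, $f_j$ and $h^t_j$. The set $A_j=h^1_j(A_{j-1})$ misses
$\Sigma_j$, and by the choice of $\delta_j$ it still misses
$\Sigma_0,\dots,\Sigma_{j-1}$. Now put
$$U=V\setminus\bigcup_{j\ge0}\Sigma_j,\qquad f=\sum_j f_j,\qquad
h^t=\lim_j\;h^t_j\circ\dots\circ h^t_1 .$$
The family $\{W_j\}$ is locally finite, so $U$ is open and $f$ is smooth on
$U$. On $U\subset W'$ we have
$$|J^r_f-G|<\frac12+\sum_j2^{-j-1}\le1 .$$

The compositions $h^t_j\circ\dots\circ h^t_1$ and their inverses move
points by at most $\sum\delta_j<\delta$. The closed $\delta$-neighborhood
of a compact set is compact and meets only finitely many $W_j$. Hence on
any compact set both sequences are eventually constant, uniformly in $t$,
and $h^t$ is a $\delta$-small diffeotopy. For $x\in A$ we have
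$h^1(x)\in A_j$ for all large $j$, so $h^1(A)\subset U$. All the $W_j$ lie
in $W$ and avoid a neighborhood of $B$. Therefore $h^t(A)\subset W$, and
near $B$ we have $h^t=\Id$ and $f=0$.

This proves \ref{lin}, and with it \ref{HAT}.
\qed

\paragraph{Parametric case.}
The same construction serves all values of the parameter at once.

\medskip
\proof{ of Theorem \ref{PHAT}}
Since $I^m$ is compact, the norm can be chosen so that (\ref{norm}) holds
for all $F_z$. Let the sections $F_z$ be holonomic over an open set
$O\supset B$ for all $z$, and over $W$ for $z$ in an open set
$Z\supset\partial I^m$. Take a smooth function on $W\times I^m$ which is
supported in $(O\times I^m)\cup(W\times Z)$ and equals $1$ on
$(\Op B\times I^m)\cup(W\times Z')$, where $Z'$ is a smaller open
neighborhood of $\partial I^m$. Let $f^0_z:W\to\R^q$ be the product of this
function and the $0$-jet part of $F_z$. The sections
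$G_z=F_z-J^r_{f^0_z}$ form a continuous family. They vanish on one
neighborhood of $B$, and vanish identically for $z\in Z'$.

Apply the proof of \ref{lin} to $G_z$, using the same coordinates and
cut-off functions for all $z$. The polynomials $P_{y,z}$ are continuous in
$z$ and vanish for $z\in Z'$. The maps $g_{j,z}$ are supported in a fixed
compact subset of $W_j$, which we cover by the balls $D_i$. The only other
choices involving $G_z$ are the neighborhoods $U_y$ and $W'$ and the
integers $N$. By compactness of $I^m$ they can be made independent of $z$.
We obtain a single diffeotopy $h^t$, a single set $U$, and maps
$f_z:U\to\R^q$ which are $C^\infty$-continuous in $z$ and vanish for
$z\in Z'$.

The sections $\wt F_z=\pi_*J^r_{f^0_z+f_z}$ coincide with $F_z$ for
$z\in Z'$, and for these $z$ we extend them to $W$ by $F_z$. Take a smooth
function $\tau:I^m\to[0,1]$ equal to $0$ near $\partial I^m$ and to $1$
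outside $Z'$, and put $h^t_z=h^{t\tau(z)}$. The family $\wt F_z$ is defined
on the open set $(U\times I^m)\cup(W\times Z')$, which contains
$h^1_z(A)\times z$ for every $z$.
\qed

\section{Applications}

\subsection{Shifts of a cube}

Gromov's $h$-principle for open manifolds and his theorem on directed
embeddings are deduced in \cite[\S\S2.1, 2.2]{EM} from the two theorems
just proved. One further application \cite[2.3.1]{EM} needs a diffeotopy
which moves points in a single coordinate direction. Staircases give this
form of the theorem \cite[1.3.1, 1.3.3]{EM} as well.

\begin{stmt}\label{cube}
{\bf (Approximation over a cube)}
Let $V$ be the Euclidean space $\R^n$, and $(A,B)=(I^k,\partial I^k)$,
where $I^k\subset\R^k\times0$ and $k<n$. Then the diffeotopy in \ref{HAT}
can be chosen in the form
$$h^t(x)=\big(x_1,\dots,x_{n-1},\,x_n+t\varphi(x_1,\dots,x_k)\big),$$
with $\varphi$ supported in the interior of $I^k$. The same holds in
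\ref{PHAT}, with $\tau(z)\varphi$ in place of $\varphi$.
\end{stmt}

\proof{}
It suffices to prove \ref{lin} with such a diffeotopy. We may assume that
$W$ contains the $\delta$-neighborhood of $I^k$. Use the standard
coordinates and a finite partition of unity in the variables
$x_1,\dots,x_k$ to obtain (\ref{taylor}). This gives polynomials
$P_1,\dots,P_M$ and smooth functions $u_j(x_1,\dots,x_k)$, supported in the
interior of $I^k$, such that $|G-\sum u_jJ^r_{P_j}|<1/2$ on a neighborhood
$W'$ of $I^k$ with compact closure in $W$.

Start with $\varphi=0$ and treat the terms $uJ^r_P=u_jJ^r_{P_j}$ in turn.
Given the current $\varphi$ and a number $\eta>0$, put $v=x_n-\varphi$.
Choose smooth functions $\psi_1,\psi_2$ on $\R$ with $\psi_1+\psi_2=1$,
$\supp\psi_1\subset(-\infty,\eta)$ and $\supp\psi_2\subset(0,\infty)$.
Apply \ref{round} with $l=2$ and $g_i=\psi_i(v)P$. The resulting map $f_j$
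is smooth outside a closed set
$$\Sigma_j\subset\{Nu\in\tfrac12+\Z,\ v<\eta\}\cup\{Nu\in\Z,\ v>0\},$$
and for large $N$ we have $|J^r_{f_j}-uJ^r_P|<1/(2M)$ on
$W'\setminus\Sigma_j$. Near $\partial I^k$ we have $u=0$ and $\psi_2(v)=0$,
so that $f_j=s_1(0)g_1=0$.

The hypersurface $v=\eta\sin^2(\pi Nu)$ misses $\Sigma_j$, so we replace
$\varphi$ by $\varphi+\eta\sin^2(\pi Nu)$. The number $\eta<\delta/M$ is
chosen before $N$, and so small that the shifted cube stays in $W'$ and
away from $\Sigma_1,\dots,\Sigma_{j-1}$. After $M$ steps take
$U=W'\setminus\bigcup\Sigma_j$ and $f=\sum f_j$. With parameters, only the
polynomials depend on $z$, and the proof of \ref{PHAT} applies unchanged.
\qed

\subsection{Final remarks}

The proof in \cite{EM} needs an induction over skeleta and, inside it, an
induction over the directions of a cube. The latter involves fiberwise
holonomic sections, an interpolation between neighboring fibers, and a
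straightening of the wiggled cube after each step. The proof in \cite{MT}
keeps the first induction and replaces the second by an ampleness
computation and Gromov's convex integration theorem; it is limited to
$r=1$. In Section \ref{ss:lin} there is one induction, over the terms of a
sum, and all that it carries from step to step is a closed set to be
avoided. The order $r$ plays no role there, because the staircases have no
derivatives to estimate.

\mn
Several ingredients are borrowed. Starting from Taylor polynomials, and
fixing the size of the wiggles before their frequency, comes from
\cite{EM}. So does the sinusoid in \ref{cube}, and for $k=1$ that argument
is close to the original one (compare \cite[\S3.2]{AG2}). Allowing
discontinuities along small slits and then moving $A$ off them is a
familiar way to picture the theorem for a curve in a surface, see
\cite[\S2.4]{Mu}. The section $uJ^r_1$ is the classical mountain path
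example, discussed in \cite{MT}, and the radial push in \ref{stair} is a
standard device.

Splitting a problem into elementary summands, solved at finer and finer
scales, goes back to Nash \cite{N} and to convex integration \cite{G2}.
\'Alvarez-Gavela \cite{AG1} applied this idea to holonomic approximation.
His summands are pure partial derivatives, treated one order at a time by
wiggles adapted to a hyperplane field. Prescribing derivatives outside a
small exceptional set is also the theme of Alberti's Lusin type theorem
\cite{Al}, where smallness refers to measure. What appears to be new here
is the reduction of all jets to the terms $uJ^r_g$, together with the
shifted staircases which make the slits disjoint and convex in every
dimension.

\mn
The argument relies on adding approximations. It does not, as it stands,
give the extension to micro-flexible relations announced at the end of
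\cite{EM}, or the control of lower order jets on the whole of $V$ obtained
in \cite{AG1}. Neither is part of the Holonomic Approximation Theorem.

\end{document}
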